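\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,euscript}
\usepackage{tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\M}{\EuScript{M}}
\newcommand{\N}{\EuScript{N}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\ACof}{\mathsf{ACof}}
\newcommand{\AFib}{\mathsf{AFib}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\Large\textsc{From homotopy idempotent functors to Bousfield localizations by lifting twice}}
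\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmona proved that every pointed homotopy idempotent functor on a right
semimodel category gives rise to a left Bousfield localization. We give a short
proof of this theorem directly from the axioms. Its main step consists of two
applications of one observation: a lifting problem that factors through an
equivalence has a solution. The earlier proof rests on Stanculescu's cube lemma
and on Reedy's lemma about pullbacks of equivalences; neither is needed here.
\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Bousfield and Friedlander \cite{BF} turns a homotopy idempotent
functor into a localized model structure, provided the functor interacts well
with pullbacks. Motivated by algebraic quantum field theories and factorization
algebras, Carmona \cite{Carmona} showed that this proviso can be dropped if the
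outcome is allowed to be a right semimodel category. The purpose of this note is
to give a simpler proof of his result, in its full generality.

\begin{thmA}[Carmona; Theorem \ref{thm:main} below]
Every pointed homotopy idempotent functor $\id\Rightarrow\R$ on a Fresse
(resp.\ coSpitzweck) right semimodel category determines a left Bousfield
localization at the $\R$-equivalences, which is again a Fresse
(resp.\ coSpitzweck) right semimodel category.
\end{thmA}

The difficulty is to show that a cofibration $i$ which is an $\R$-equivalence
lifts against a fibration $p$ between fibrant local objects. We use twice the
fact that a lifting problem factoring through an equivalence can be solved
(Lemma \ref{lem:through}). The first time, the equivalence is $\R i$, and we get
a lift against a replacement of $\R p$. That lift makes the original problem
factor through a second equivalence, and the lemma applies again. The missing
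factorization axiom then follows by extending a map and factoring the extension.

\paragraph{Relation to other works.}
The closest proof is that of \cite[Theorem 3.5]{Carmona}, which follows
Stanculescu's refinement \cite{Stanculescu} of \cite[Theorem A.7]{BF} and
\cite[Theorem 9.3]{Bousfield}. It imports two results.
\begin{itemize}
\item The first is the cube lemma \cite[Lemma 2.3]{Stanculescu}. Its proof
replaces the whole square $\R i\to\R p$ by a fibrant one, and pulls the resulting
cube back along two of its faces.
\item The second is Reedy's lemma: among fibrant objects, equivalences are stable
under base change along fibrations (\cite[Lemma 3.7]{Carmona}, taken from
\cite{Barwick}). It is needed inside the cube lemma, and again for the
factorization axiom, which is obtained by pulling back a replacement of $\R g$.
\end{itemize}
Our proof uses neither, and it does not use homotopies or the homotopy category.
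It forms a single pullback, that of an \emph{acyclic} fibration.

The tools we do use are old. For model categories Lemma \ref{lem:through} is
folklore: it is the last step of Stanculescu's cube lemma, and
\cite[Lemma 2.6]{Bergner} is a close relative. The second step of Proposition
\ref{prop:lift} is a case of the homotopy invariance of lifting problems, which
Christensen, Dwyer and Isaksen \cite[Proposition 3.2]{CDI} prove for model
categories from properness or Reedy's lemma. Splitting an equivalence between
fibrant objects into a split monomorphism and an acyclic fibration goes back to
Brown \cite{Brown}. The treatment of acyclic fibrations is the usual retract
argument, as in \cite{BF,Carmona}. Our contribution is the way these tools are
combined in Proposition \ref{prop:lift}, together with the shorter route to the
factorization axiom.

Localizations at a set of maps under smallness hypotheses, as in
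\cite{BataninWhite,Henry} or in the cellular theorem
\cite[Theorem B]{Carmona}, are a separate subject that we do not treat.

\paragraph{Outline.}
Section \ref{sec:basics} recalls the axioms and proves two elementary lemmas.
Theorem A is proved in Section \ref{sec:main}. Section \ref{sec:apps}, on which
the proof does not depend, describes the localized structure and recovers the
classical theorem.

\paragraph{Conventions:}
We write $i\boxslash p$ when every commutative square from $i$ to $p$ has a
diagonal, and use the same notation for classes of maps. The terminal object is
denoted $\one$.

\section{Preliminaries on semimodel structures}\label{sec:basics}

\paragraph{The axioms.}
We follow the terminology of \cite[Section 2]{Carmona}. Consider a bicomplete
category with three classes of maps $\Cof$, $\Eq$, $\Fib$, called cofibrations,
equivalences and fibrations. Put $\ACof=\Cof\cap\Eq$ and $\AFib=\Fib\cap\Eq$.
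An object $X$ is \emph{fibrant} if $X\to\one$ is a fibration. A \emph{core}
(acyclic) fibration is one with fibrant target, and these form the classes
$\Fib_\circ$ and $\AFib_\circ$.

\begin{defn}\label{def:semi}
These data form a \emph{Fresse right semimodel category} if:
\begin{itemize}
\item[(0)] the three classes are closed under retracts, $\Eq$ satisfies
2-out-of-3, $\Cof$ is stable under pushouts and $\Fib$ under pullbacks;
\item[(i)] $\ACof\boxslash\Fib_\circ$ and $\Cof\boxslash\AFib_\circ$;
\item[(ii)] each map with fibrant target factors as an acyclic cofibration
followed by a fibration, and also as a cofibration followed by an acyclic
fibration;
\item[(iii)] $\one$ is fibrant.
\end{itemize}
The structure is \emph{coSpitzweck} if, moreover, $(\Cof,\AFib)$ is a weak
factorization system. That is, $\Cof\boxslash\AFib$ and every map factors as a
cofibration followed by an acyclic fibration.
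\end{defn}

Model categories are examples of both notions. From now on $\M$ is a Fresse right
semimodel category. Applying (i)--(iii) to maps into $\one$, we see that every
object has a \emph{fibrant replacement}, meaning an acyclic cofibration into a
fibrant object, and that maps into a fibrant object extend along acyclic
cofibrations.

\paragraph{Two lifting lemmas.}
The first one records closure properties that are not listed among the axioms.

\begin{lem}\label{lem:retract}
For a map $f$ with fibrant target,
\[
f\in\Fib\iff\ACof\boxslash f,\qquad
f\in\AFib\iff\Cof\boxslash f,\qquad
f\in\Cof\iff f\boxslash\AFib_\circ .
\]
Consequently:
\begin{itemize}
\item[(a)] the source of a core fibration is fibrant;
\item[(b)] a base change of a core acyclic fibration is an acyclic fibration if
its target is fibrant;
\item[(c)] a composite of two cofibrations is a cofibration if its target is
fibrant.
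\end{itemize}
\end{lem}

\begin{proof}
The forward implications are axiom (i). For the converses, write $f=qj$ using the
first factorization of (ii) in the first case, and the second factorization in
the other two. The assumed lifting property exhibits $f$ as a retract of $q$ in
the first two cases and of $j$ in the third. Claims (a)--(c) follow because
lifting properties are stable under composition, and right lifting properties
under base change.
\end{proof}

\begin{lem}\label{lem:through}
Consider a commutative diagram
\[
\begin{tikzcd}
A \ar[r,"a_1"] \ar[d,"i"'] & C \ar[r,"a_2"] \ar[d,"w"] & X \ar[d,"p"]\\
B \ar[r,"b_1"'] & D \ar[r,"b_2"'] & Y
\end{tikzcd}
\]
in which $i$ is a cofibration, $w$ is an equivalence and $p$ is a core fibration.
Then the outer rectangle has a diagonal $B\to X$.
\end{lem}

\begin{proof}
Since $Y$ is fibrant, $b_2$ extends along a fibrant replacement of $D$.
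Composing $b_1$ and $w$ with this replacement, we may assume that $D$ is fibrant.
Factor $w$ as an acyclic cofibration $k\colon C\to E$ followed by a core
fibration $q\colon E\to D$, which is acyclic by 2-out-of-3. As $i\boxslash q$,
there is $l_1\colon B\to E$ with $l_1i=ka_1$ and $ql_1=b_1$. As $k\boxslash p$,
there is $l_2\colon E\to X$ with $l_2k=a_2$ and $pl_2=b_2q$. The composite
$l_2l_1$ is a diagonal.
\end{proof}

\section{Bousfield localization at a homotopy idempotent functor}\label{sec:main}

A \emph{left Quillen functor} between right semimodel categories is a left
adjoint that preserves cofibrations and acyclic cofibrations. As in
\cite[Definition 3.1]{Carmona}, a \emph{left Bousfield localization} of $\M$ at a
class $\mathsf W$ is initial among the left Quillen functors out of $\M$ that
send $\mathsf W$ to equivalences.

\begin{defn}
A \emph{pointed homotopy idempotent functor}, or \emph{BF-reflector}, on $\M$ is
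an endofunctor $\R$ preserving equivalences, with a natural transformation
$\eta\colon\id\Rightarrow\R$ such that $\R\eta_X$ and $\eta_{\R X}$ are
equivalences for all $X$. We say that:
\begin{itemize}
\item $f$ is an \emph{$\R$-equivalence}, $f\in\Eq_\R$, if $\R f$ is an
equivalence;
\item $X$ is \emph{local} if $\eta_X$ is an equivalence;
\item $p$ is an \emph{$\R$-fibration}, $p\in\Fib_\R$, if
$(\Cof\cap\Eq_\R)\boxslash p$;
\item $X$ is \emph{$\R$-fibrant} if $X\to\one$ is an $\R$-fibration.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
Let $\R$ be a BF-reflector on a Fresse (resp.\ coSpitzweck) right semimodel
category $\M$. The classes $(\Cof,\Eq_\R,\Fib_\R)$ define a Fresse
(resp.\ coSpitzweck) right semimodel structure $\M_\R$ on the same category, and
$\id\colon\M\to\M_\R$ is the left Bousfield localization of $\M$ at $\Eq_\R$
among such structures.
\end{thm}

We use the following immediate facts without comment. The class $\Eq_\R$ contains
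$\Eq$ and every $\eta_X$, satisfies 2-out-of-3, and is closed under retracts.
Each $\R X$ is local. By naturality of $\eta$, a retract of a local object is
local, and the source of an equivalence is local if and only if its target is.

\begin{prop}\label{prop:lift}
A core fibration $p\colon X\to Y$ between local objects is an $\R$-fibration.
\end{prop}

\begin{proof}
Let $i\colon A\to B$ be in $\Cof\cap\Eq_\R$, and let $a\colon A\to X$ and
$b\colon B\to Y$ satisfy $pa=bi$.

\emph{First lift.} Choose a fibrant replacement $t\colon\R Y\to Y'$, and factor
$t\circ\R p$ as an equivalence $s\colon\R X\to X'$ followed by a core fibration
$p'\colon X'\to Y'$. Since $X$ and $Y$ are local, $u=s\eta_X$ and $v=t\eta_Y$ are
equivalences, and $p'u=vp$. The diagram
\[
\begin{tikzcd}[column sep=large]
A \ar[r,"\eta_A"] \ar[d,"i"'] & \R A \ar[r,"s\circ\R a"] \ar[d,"\R i"] & X' \ar[d,"p'"]\\
B \ar[r,"\eta_B"'] & \R B \ar[r,"t\circ\R b"'] & Y'
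\end{tikzcd}
\]
commutes, and its rows compose to $ua$ and $vb$. As $\R i$ is an equivalence,
Lemma \ref{lem:through} gives $d\colon B\to X'$ with $di=ua$ and $p'd=vb$.

\emph{Second lift.} Factor $v$ as an acyclic cofibration $k\colon Y\to Y''$
followed by a core fibration $q\colon Y''\to Y'$, which is acyclic by 2-out-of-3.
Since $Y$ is fibrant, there is $r\colon Y''\to Y$ with $rk=\id$. Put
$W=X'\times_{Y'}Y''$. The projection $\pr_1\colon W\to X'$ is a base change of
$q$, so it is an equivalence by Lemma \ref{lem:retract}(a),(b). Hence so is
$w=(u,kp)\colon X\to W$, because $\pr_1w=u$. The map $(d,kb)\colon B\to W$ is
well defined since $p'd=vb=qkb$, and it fits into the diagram
\[
\begin{tikzcd}[column sep=large]
A \ar[r,"a"] \ar[d,"i"'] & X \ar[r,equal] \ar[d,"w"] & X \ar[d,"p"]\\
B \ar[r,"{(d,\,kb)}"'] & W \ar[r,"r\circ\pr_2"'] & Y.
\end{tikzcd}
\]
The left square commutes because $(di,kbi)=(ua,kpa)$, and the right one because
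$rkp=p$. The bottom row composes to $rkb=b$. So the outer rectangle is the
original lifting problem, and Lemma \ref{lem:through} solves it.
\end{proof}

\begin{lem}\label{lem:replace}
Every object $X$ admits a map $j_X\colon X\to LX$ in $\Cof\cap\Eq_\R$ with $LX$
fibrant and local. Every $\R$-fibrant object is fibrant and local.
\end{lem}

\begin{proof}
Choose a fibrant replacement $\R X\to X'$, and factor $X\to\R X\to X'$ as a
cofibration $j_X\colon X\to LX$ followed by a core acyclic fibration. Then $LX$
is fibrant, it is local because $\R X$ is, and $j_X\in\Eq_\R$ by 2-out-of-3.
If $X$ is $\R$-fibrant, then $\id_X$ extends along $j_X$. Thus $X$ is a retract
of $LX$, and so it is fibrant and local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check Definition \ref{def:semi} for $\M_\R$.

\medskip
\emph{Formal axioms.} Being defined by a right lifting property, $\Fib_\R$ is
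closed under retracts and pullbacks and contains $\id_\one$. The class $\Cof$ is
unchanged, and the properties of $\Eq_\R$ were noted above. This gives (0) and
(iii). The lifting axiom $(\Cof\cap\Eq_\R)\boxslash\Fib_\R$ holds by definition.

\medskip
\emph{Acyclic cofibration--fibration factorization.} Let $g\colon X\to Y$ have
$\R$-fibrant target. Extend $g$ along $j_X$ to a map $LX\to Y$. By Lemma
\ref{lem:replace}, $Y$ is fibrant and local, so we may factor this extension in
$\M$ and write $g$ as
\[
X\xrightarrow{\ j_X\ }LX\xrightarrow{\ e\ }Z\xrightarrow{\ p\ }Y,
\qquad e\in\ACof,\quad p\in\Fib_\circ .
\]
The object $Z$ is local because $e$ is an equivalence, so $p\in\Fib_\R$ by
Proposition \ref{prop:lift}. The composite $ej_X$ is an $\R$-equivalence, and it
is a cofibration by Lemma \ref{lem:retract}(a),(c).

\medskip
\emph{Cofibrations and acyclic fibrations.} Let $f$ be a map with fibrant target
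or, in the coSpitzweck case, any map. We claim that
\[
f\in\Fib_\R\cap\Eq_\R\iff f\in\AFib .
\]
If $f\in\AFib$, then $\Cof\boxslash f$ and $f\in\Eq\subseteq\Eq_\R$. Conversely,
let $f\in\Fib_\R\cap\Eq_\R$ and write $f=qj$ with $j\in\Cof$ and $q\in\AFib$.
Then $j\in\Eq_\R$ by 2-out-of-3, so $j\boxslash f$ and $f$ is a retract of $q$.
This proves the claim.

Since $\R$-fibrant objects are fibrant, the remaining lifting and factorization
axioms for $\M_\R$ now follow from those for $\M$. In the coSpitzweck case,
$(\Cof,\Fib_\R\cap\Eq_\R)=(\Cof,\AFib)$ is a weak factorization system.

\medskip
\emph{Universal property.} The functor $\id\colon\M\to\M_\R$ is left Quillen and
sends $\Eq_\R$ to equivalences. Any left Quillen functor $F\colon\M\to\N$ sending
$\Eq_\R$ to equivalences takes $\Cof\cap\Eq_\R$ to acyclic cofibrations. So $F$
is left Quillen on $\M_\R$, and this is its unique factorization through the
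identity.
\end{proof}

\begin{rem}
Pulling $p'$ back along $v$ itself in Proposition \ref{prop:lift} would require
knowing that $X'\times_{Y'}Y\to X'$ is an equivalence, which is Reedy's lemma. We
pull back only along the acyclic fibration $q$, and return to $Y$ through the
retraction $r$. This is enough because Lemma \ref{lem:through} asks nothing of
the horizontal maps.
\end{rem}

\begin{rem}
Passing to opposite categories gives the right Bousfield localization of a left
semimodel category at a copointed homotopy idempotent functor.
\end{rem}

\section{Applications}\label{sec:apps}

\paragraph{The localized structure.}
The descriptions in \cite[Propositions 3.6, 3.8 and 3.9]{Carmona}, which precede
the theorem there, can now be read off from it.

\begin{cor}\label{cor:describe}
In the situation of Theorem \ref{thm:main}:
\begin{itemize}
\item[(a)] an object is $\R$-fibrant if and only if it is fibrant and local;
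\item[(b)] the core fibrations of $\M_\R$ are the core fibrations of $\M$ between
local objects;
\item[(c)] a cofibration is an $\R$-equivalence if and only if it lifts against
all core fibrations between local objects.
\end{itemize}
\end{cor}

\begin{proof}
The object $\one$ is $\R$-fibrant, hence local. So (a) follows from Lemma
\ref{lem:replace} and Proposition \ref{prop:lift}. A core fibration of $\M_\R$
has $\R$-fibrant source and target and lifts against $\ACof$. By (a) and Lemma
\ref{lem:retract}, it is a core fibration between local objects. The other
inclusion in (b), and the ``only if'' part of (c), follow from (a) and
Proposition \ref{prop:lift}.

Finally, let $i\colon A\to B$ have the lifting property in (c). Write $j_Bi=pe$
with $e\in\Cof\cap\Eq_\R$ and $p$ a core fibration of $\M_\R$. Both $i$ and $j_B$
lift against $p$, so $j_Bi$ is a retract of $e$. Thus $j_Bi$ is an
$\R$-equivalence, and so is $i$.
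\end{proof}

\paragraph{Full model structures.}
We recover the Bousfield--Friedlander theorem without properness
\cite[Theorem 1.1]{Stanculescu}. The one additional step is the pullback argument
of \cite[Theorem 9.3]{Bousfield}.

\begin{cor}
Let $\R$ be a BF-reflector on a model category $\M$. If $\R$-equivalences are
stable under base change along core fibrations between local objects, then
$\M_\R$ is a model category.
\end{cor}

\begin{proof}
By the coSpitzweck case of Theorem \ref{thm:main}, it only remains to factor an
arbitrary $g\colon X\to Y$ as a map in $\Cof\cap\Eq_\R$ followed by an
$\R$-fibration. Since $LY$ is $\R$-fibrant, we can write $j_Yg=pe$ with
$e\in\Cof\cap\Eq_\R$ and $p\colon Z\to LY$ an $\R$-fibration. Put
$P=Y\times_{LY}Z$. The projection $P\to Y$ is an $\R$-fibration. The projection
$P\to Z$ is an $\R$-equivalence, by the hypothesis and Corollary
\ref{cor:describe}(b). Hence $(g,e)\colon X\to P$ is an $\R$-equivalence. Factor
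it as a cofibration $j$ followed by an acyclic fibration $q$. Then $j\in\Eq_\R$,
and the composite of $q$ with $P\to Y$ is an $\R$-fibration.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barwick}
C.~Barwick, \emph{On left and right model categories and left and right Bousfield
localizations}, Homology Homotopy Appl. \textbf{12}(2) (2010), 245--320.

\bibitem{BataninWhite}
M.~Batanin and D.~White, \emph{Left Bousfield localization without left
properness}, arXiv:2001.03764.

\bibitem{Bergner}
J.~E.~Bergner, \emph{A model category structure on the category of simplicial
categories}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2043--2058;
arXiv:math/0406507.

\bibitem{Bousfield}
A.~K.~Bousfield, \emph{On the telescopic homotopy theory of spaces}, Trans. Amer.
Math. Soc. \textbf{353} (2001), 2391--2426.

\bibitem{BF}
A.~K.~Bousfield and E.~M.~Friedlander, \emph{Homotopy theory of $\Gamma$-spaces,
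spectra, and bisimplicial sets}, Lecture Notes in Math. \textbf{658}, Springer,
1978, 80--130.

\bibitem{Brown}
K.~S.~Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology},
Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem{Carmona}
V.~Carmona, \emph{When Bousfield localizations and homotopy idempotent functors
meet again}, arXiv:2203.15849.

\bibitem{CDI}
J.~D.~Christensen, W.~G.~Dwyer and D.~C.~Isaksen, \emph{Obstruction theory in
model categories}, Adv. Math. \textbf{181} (2004), 396--416; arXiv:math/0109170.

\bibitem{Henry}
S.~Henry, \emph{Combinatorial and accessible weak model categories},
arXiv:2005.02360.

\bibitem{Stanculescu}
A.~E.~Stanculescu, \emph{Note on a theorem of Bousfield and Friedlander},
Topology Appl. \textbf{155} (2008), 1434--1438; corrected version
arXiv:0806.4547, whose numbering we follow.

\end{thebibliography}

\end{document}
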